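\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{TP}^{(p,2)}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{Regularity for tangent-point energies:\\ A proof without bootstrapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blatt and Reiter proved that stationary points of the tangent-point energies
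$\E$, $p\in(4,5)$, with respect to fixed length are smooth. We give a short
proof of their theorem which yields real analyticity at the same time.

By the implicit function theorem, the stationary curves near a given one depend
analytically on finitely many of their Fourier coefficients. A shift of the
parameter merely rotates these coefficients, so the shifted curve depends
analytically on the shift. The argument needs no formula for the first
variation, no fractional product or chain rule, and no iteration.
\end{abstract}

\tableofcontents

\section{Introduction}

Let us pay another visit to the astronauts of~\cite{SvdM,BR}, who fly at unit
speed along a closed loop. Their current route is stationary for a
tangent-point energy, and they worry that the ride might be bumpy. Ground
control reassures them. Among all nearby stationary flights, theirs is
determined by finitely many Fourier coefficients. Postponing the departure
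by~$t$ multiplies the $k$-th coefficient by $e^{-2\pi ikt}$, and nothing could
depend on~$t$ more smoothly. Does this amount to a proof?

We will see that little is missing. The energies in question are
\begin{equation}\label{eq:tp}
 \E(\g)=\int_{\R/\Z}\int_{-1/2}^{1/2}
 \frac{\big|P^\perp_{\g'(u)}\big(\g(u+w)-\g(u)\big)\big|^2}{|\g(u+w)-\g(u)|^p}
 \,|\g'(u)|\,|\g'(u+w)|\dd w\dd u,
\end{equation}
where $\g:\R/\Z\to\R^n$ and $P_a^\perp=\mathrm{Id}-|a|^{-2}a\otimes a$.
They belong to a family $\mathrm{TP}^{(p,q)}$ by which Blatt and
Reiter~\cite{BR} extended the knot energies proposed by Gonzalez and
Maddocks~\cite{GM} and analyzed by Strzelecki and von der Mosel~\cite{SvdM}.

As in~\cite[Sect.~4]{BR}, a curve $\g$ parametrized by arc-length is
\emph{stationary with respect to fixed length} if there is some $\lambda\in\R$
with
\begin{equation}\label{eq:el}
 \delta\E(\g)(h)+\lambda\ip{\g',h'}_{L^2}=0
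 \qquad\text{for all }h\in C^\infty(\R/\Z,\R^n),
\end{equation}
see also Remark~\ref{rem:multiplier}. Our aim is the main result
of~\cite[Thm.~1.5]{BR}, with a stronger conclusion.

\begin{theorem}[Stationary points are analytic]\label{thm:main}
 Let $p\in(4,5)$. If $\g\in W^{(p-1)/2,2}(\R/\Z,\R^n)$ is injective,
 parametrized by arc-length, and stationary for $\E$ with respect to fixed
 length, then $\g$ is real analytic. In particular, $\g\in C^\infty$.
\end{theorem}

Let us recall how such results have been obtained so far. Blatt and Reiter
compute the first variation and split it into an elliptic term and a remainder.
They bring the remainder into a multilinear normal form, estimate it in Sobolev
spaces of every order by fractional product and chain rules, and iterate. Their
splitting is also a key tool for Freches, Schumacher, Steenebr\"ugge, and von
der Mosel~\cite{FSSvdM}, who extend the smoothness result to curves that are
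only assumed to be critical among arc-length parametrized ones. For O'Hara's
energies and integral Menger curvature, the step from smoothness to analyticity
is a separate argument based on Cauchy's method of majorants~\cite{BV,V,SV}. It
is pointed out in~\cite{FSSvdM} that this method transfers to $\E$.

The proof below never leaves the energy space. It has three steps.
\begin{enumerate}
 \item We add to the energy a penalty for non-constant speed. The sum is a
 quadratic form whose coefficients depend analytically on the curve in the
 $C^1$-topology (Section~\ref{sect:space}).
 \item Its second variation is coercive on high frequencies. The energy controls
 the normal directions and the penalty the tangential ones
 (Section~\ref{sect:second}).
 \item We solve for the high frequencies in terms of the low ones and insert the
 shifted curves $\g(\cdot+t)$ (Section~\ref{sect:shift}).
\end{enumerate}
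No result on knot energies is quoted. Besides Fourier series and the
Lax--Milgram lemma we only use the basic calculus of analytic maps between
Banach spaces, which is recalled in Appendix~\ref{sect:analytic}.

Each step has predecessors. The closest is the work of D\"ohrer and
Freches~\cite{DF}. On their way to a \L ojasiewicz--Simon inequality they show
that the \emph{functional} $\E$ is analytic (for its smoothness see~\cite{DRS})
and that its Hessian on the manifold of arc-length parametrized curves is
Fredholm at critical points. They quote the smoothness of critical
\emph{curves} from earlier work. Propositions~\ref{prop:analytic}
and~\ref{prop:coercive} are counterparts of their two results. A penalty on the
speed was used by Matt, Steenebr\"ugge, and von der Mosel~\cite{MSvdM} to
control parametrizations along gradient flows. The third step combines the
classical Lyapunov--Schmidt reduction with the parameter trick of
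Angenent~\cite{A}; see Koch and Nadirashvili~\cite{KN} for elliptic systems and
Dancer~\cite{Da} for implicit function theorems in the presence of continuous
symmetries. What we contribute is the observation that these ideas replace the
whole regularity theory for $\E$, together with the
representation~\eqref{eq:form} that makes the first two steps short.

We finish the introduction by fixing the setting. Throughout, $p\in(4,5)$. On
the compact set $\Sigma:=\R/\Z\times[-\frac12,\frac12]$ we consider the measure
$\mathrm d\mu:=|w|^{2-p}\dd w\dd u$, and $\norm\cdot_\mu$ denotes the norm of
$L^2(\mu)$. The space $X:=W^{(p-1)/2,2}(\R/\Z,\R^n)$ consists of all
$f\in W^{1,2}$ for which
\[ [f']^2:=\int_\Sigma|f'(u+w)-f'(u)|^2\dd\mu \]
is finite. Parseval's identity and the substitution $x=2\pi kw$ give
\begin{equation}\label{eq:parseval}
 [f']^2=\sum_{k\ne0}\kappa_k|2\pi k|^{p-1}|\hat f_k|^2,\qquad
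 \kappa_k:=\int_{-\pi|k|}^{\pi|k|}\frac{|e^{ix}-1|^2}{|x|^{p-2}}\dd x,
\end{equation}
where $0<\kappa_1\le\kappa_k\le C_p$ because $3<p<5$. So
$\norm f_X^2:=|\hat f_0|^2+[f']^2$ defines a Hilbert norm equivalent to the
usual one. By~\eqref{eq:parseval} and dominated convergence, trigonometric
polynomials are dense in~$X$, and $t\mapsto f(\cdot+t)$ is continuous from $\R$
to $X$ for each $f\in X$.

For integers $N\ge0$ we split $X=V_N\oplus Y_N$ orthogonally, where $V_N$
contains the frequencies $|k|\le N$ and $Y_N$ the frequencies $|k|>N$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:small}
 \norm{h'}_\infty\le\sum_{|k|>N}|2\pi k|\,|\hat h_k|\le\eps_N[h']
 \qquad\text{for all }h\in Y_N,
\end{equation}
where $\eps_N^2:=\kappa_1^{-1}\sum_{|k|>N}|2\pi k|^{3-p}$. Since $p>4$, this is
finite and tends to zero as $N\to\infty$. The case $N=0$ shows that $X$ embeds
continuously into~$C^1$.

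\section{Energy space}\label{sect:space}

In this section we express the energy through a few bounded linear operators
on~$X$. To $f\in X$ we assign three continuous functions of $(u,w)\in\Sigma$,
\[
 a_f:=f'(u),\qquad b_f:=f'(u+w),\qquad c_f:=\int_0^1f'(u+\theta w)\dd\theta,
\]
each bounded by $\norm{f'}_\infty$, and two differences
\[ D_1f:=c_f-a_f,\qquad D_2f:=b_f-a_f. \]
We abbreviate $Af:=(a_f,b_f,c_f)$ and $Df:=(D_1f,D_2f)$. Note that
$wc_f=f(u+w)-f(u)$ and $\norm{D_2f}_\mu=[f']$.

The first lemma rests on an averaging and a symmetrization argument, both
familiar from the study of energy spaces in~\cite{B} and~\cite[Sect.~2]{BR}.

\begin{lemma}[Comparing the differences]\label{lem:compare}
 For $h\in X$ and continuous $e:\R/\Z\to\R^n$ we have
 \[
  \tfrac12[h']\le\norm{D_1h}_\mu\le[h']
  \qquad\text{and}\qquad
  \norm{\ip{e(u),D_1h}}_\mu\le\norm{\ip{e(u),D_2h}}_\mu.
 \]
\end{lemma}

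\begin{proof}
 For any continuous scalar or vector-valued $g$ on $\Sigma$, Jensen's inequality
 and the substitution $\tilde w=\theta w$ yield
 \[
  \int_\Sigma\Big|\int_0^1g(u,\theta w)\dd\theta\Big|^2\dd\mu
  \le\int_0^1\int_\Sigma|g(u,\theta w)|^2\dd\mu\dd\theta
  \le\int_0^1\theta^{p-3}\dd\theta\,\norm g_\mu^2\le\norm g_\mu^2.
 \]
 As $D_1h(u,w)=\int_0^1D_2h(u,\theta w)\dd\theta$, the choices $g=D_2h$ and
 $g=\ip{e(u),D_2h}$ give the two upper bounds.

 The map $R(u,w):=(u+w,-w)$ preserves $\mu$ and satisfies $c_h\circ R=c_h$ and
 $a_h\circ R=b_h$. Hence $D_2h=D_1h-(D_1h)\circ R$, and
 $[h']\le2\norm{D_1h}_\mu$.
\end{proof}

Since $c_f(u,0)=f'(u)$, the injective regular curves in $X$ form the set
\[ U:=\{f\in X\mid c_f\text{ has no zero on }\Sigma\}. \]
It is open, as $\Sigma$ is compact and $X$ embeds into $C^1$. For $f\in U$ the
functions $a_f$ and $b_f$ have no zeros either. Using $P^\perp_aa=0$, we
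rewrite~\eqref{eq:tp} as
\[
 \E(f)=\int_\Sigma\frac{|a_f|\,|b_f|}{|c_f|^p}\,
 \big|P^\perp_{a_f}D_1f\big|^2\dd\mu.
\]
Only the normal part of $D_1f$ appears here. To make up for this, we introduce
the penalty
\[
 S(f):=\int_\Sigma\big(|f'(u+w)|^2-|f'(u)|^2\big)^2\dd\mu
 =\int_\Sigma\ip{a_f+b_f,D_2f}^2\dd\mu
\]
and, for fixed $\lambda\in\R$, the functional
\begin{equation}\label{eq:F}
 F(f):=\E(f)+S(f)+\tfrac\lambda2\norm{f'}_{L^2}^2,\qquad f\in U.
\end{equation}

Energy and penalty have the same shape. For $a,b,c\in\R^n\setminus\{0\}$
consider the symmetric $2n\times2n$ matrix
\[
 M(a,b,c):=\begin{pmatrix}|a|\,|b|\,|c|^{-p}P_a^\perp&0\\
 0&(a+b)\otimes(a+b)\end{pmatrix},
\]
and let $B(m,\xi,\eta):=\int_\Sigma\ip{m\xi,\eta}\dd\mu$ for
$m\in C(\Sigma,\R^{2n\times2n})$ and $\xi,\eta\in L^2(\mu,\R^{2n})$. This
trilinear form satisfies
$|B(m,\xi,\eta)|\le\norm m_\infty\norm\xi_\mu\norm\eta_\mu$, and
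\begin{equation}\label{eq:form}
 F(f)=B\big(M(Af),Df,Df\big)+\tfrac\lambda2\norm{f'}_{L^2}^2.
\end{equation}

\begin{proposition}[Analyticity of the functional]\label{prop:analytic}
 Applied pointwise, $M$ is an analytic map from the open set of triples of
 nowhere vanishing functions in $C(\Sigma,\R^n)^3$ to
 $C(\Sigma,\R^{2n\times2n})$. The functionals $F$, $\E$, and $S$ are finite and
 analytic on~$U$.
\end{proposition}

\begin{proof}
 For $r\in\R$, the map $\phi\mapsto\phi^r$ is analytic on the open set of
 positive functions in the Banach algebra $C(\Sigma)$, by the binomial series
 \[
  (\phi+\zeta)^r=\phi^r\sum_{j=0}^\infty\binom rj\Big(\frac\zeta\phi\Big)^j,
  \qquad\norm\zeta_\infty<\min_\Sigma\phi.
 \]
 The entries of $M$ are polynomials in the components of $a,b$ and in real
 powers of $|a|^2$, $|b|^2$, $|c|^2$. This proves the first claim.

 The operators $A:X\to C(\Sigma,\R^n)^3$ and $D:X\to L^2(\mu,\R^{2n})$ are
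 linear and bounded, the latter by Lemma~\ref{lem:compare}. So~\eqref{eq:form}
 is built from $M$ and bounded multilinear maps, whence $F$ is analytic. For
 $\E$ and $S$ we take $\lambda=0$ and replace one of the two blocks of $M$ by
 zero.
\end{proof}

\section{Second variation}\label{sect:second}

From now on $\delta F$ and $\delta^2F$ denote Fr\'echet derivatives on~$U$. We
first check that the penalty does not affect stationarity.

\begin{lemma}[Stationary points are critical for $F$]\label{lem:critical}
 If $\g\in U$ is parametrized by arc-length and satisfies~\eqref{eq:el} with the
 same $\lambda$ as in~\eqref{eq:F}, then $\delta F(\g)=0$.
\end{lemma}

\begin{proof}
 From $S\ge0$ and $S(\g)=0$ we get $\delta S(\g)=0$. Thus~\eqref{eq:el} says
 that $\delta F(\g)\in X^*$ vanishes on the smooth functions, which are dense
 in~$X$.
\end{proof}

\begin{remark}[The multiplier]\label{rem:multiplier}
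 Defining stationarity by length-preserving variations also leads
 to~\eqref{eq:el}. Indeed, if $L_\tau$ is the length of $\g+\tau h$, the curve
 $(\g+\tau h)/L_\tau$ has length one and energy $L_\tau^{p-4}\,\E(\g+\tau h)$.
 Differentiating at $\tau=0$ gives~\eqref{eq:el} with $\lambda=(p-4)\E(\g)$.
\end{remark}

The next statement is the central estimate. Whenever a derivative falls on the
coefficient $M(Af)$ in~\eqref{eq:form}, it produces a factor $\norm{h'}_\infty$,
which is small on high frequencies by~\eqref{eq:small}.

\begin{proposition}[Coercivity on high frequencies]\label{prop:coercive}
 Let $\g\in U$ be parametrized by arc-length. Then there is some $N$ such that
 \[ \delta^2F(\g)(h,h)\ge\tfrac14\norm h_X^2\qquad\text{for all }h\in Y_N. \]
\end{proposition}

\begin{proof}
 Constants $C$ may depend on $\g$, $p$, and $\lambda$, but not on $h$ or $N$.
 For $h\in X$ let $m_0$, $m_1$, $m_2$ be the value and the first two derivatives
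 of $\tau\mapsto M(A\g+\tau Ah)$ at $\tau=0$. As
 $\norm{Ah}_\infty\le C\norm{h'}_\infty$, Proposition~\ref{prop:analytic} gives
 \[
  \norm{m_1}_\infty\le C\norm{h'}_\infty,\qquad
  \norm{m_2}_\infty\le C\norm{h'}_\infty^2.
 \]
 Differentiating~\eqref{eq:form} twice and using $\norm{Dh}_\mu\le\sqrt2\,[h']$,
 we obtain
 \begin{equation}\label{eq:hessian}
 \begin{split}
  \delta^2F(\g)(h,h)
  &=2B(m_0,Dh,Dh)+4B(m_1,D\g,Dh)\\
  &\qquad+B(m_2,D\g,D\g)+\lambda\norm{h'}_{L^2}^2\\
  &\ge2B(m_0,Dh,Dh)-C\norm{h'}_\infty[h']-C\norm{h'}_\infty^2.
 \end{split}
 \end{equation}

 We turn to the leading term. Arc-length parametrization gives $|a_\g|=|b_\g|=1$
 and $|c_\g|\le1$. Moreover, $a_\g+b_\g=2a_\g+D_2\g$ and
 $|D_2h|\le2\norm{h'}_\infty$. With $(2x+y)^2\ge2x^2-y^2$ we find, pointwise
 on~$\Sigma$,
 \begin{align*}
  \ip{m_0Dh,Dh}
  &\ge\big|P^\perp_{a_\g}D_1h\big|^2
    +\big(2\ip{a_\g,D_2h}+\ip{D_2\g,D_2h}\big)^2\\
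  &\ge\big|P^\perp_{a_\g}D_1h\big|^2+2\ip{a_\g,D_2h}^2
    -4\norm{h'}_\infty^2|D_2\g|^2.
 \end{align*}
 We integrate and apply Lemma~\ref{lem:compare} with $e=\g'$. The normal and
 tangential parts now add up to all of $D_1h$:
 \begin{align*}
  B(m_0,Dh,Dh)+4[\g']^2\norm{h'}_\infty^2
  &\ge\big\|P^\perp_{a_\g}D_1h\big\|_\mu^2+\norm{\ip{a_\g,D_1h}}_\mu^2\\
  &=\norm{D_1h}_\mu^2\ge\tfrac14[h']^2.
 \end{align*}
 For $h\in Y_N$ we have $[h']=\norm h_X$, so~\eqref{eq:hessian}
 and~\eqref{eq:small} lead to
 \[ \delta^2F(\g)(h,h)\ge\big(\tfrac12-C\eps_N-C\eps_N^2\big)\norm h_X^2. \]
 The claim follows since $\eps_N\to0$.
\end{proof}

\section{Shifting}\label{sect:shift}

We can now make the argument of ground control precise.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 By assumption, $\g\in U$. Define $F$ with the multiplier $\lambda$
 from~\eqref{eq:el} and choose $N$ as in Proposition~\ref{prop:coercive}. We
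 decompose the shifted curves as
 \[ \g_t:=\g(\cdot+t)=v_t+y_t,\qquad v_t\in V_N,\quad y_t\in Y_N. \]
 Each shift is a linear isometry of $X$ onto itself that preserves $U$ and $F$.
 Hence Lemma~\ref{lem:critical} implies $\delta F(\g_t)=0$ for all $t\in\R$.

 By Proposition~\ref{prop:analytic}, the map
 \[ \Psi(v,y):=\delta F(v+y)\big|_{Y_N}\in Y_N^* \]
 is analytic near $(v_0,y_0)\in V_N\times Y_N$, and we have just seen that
 $\Psi(v_t,y_t)=0$. Its partial derivative
 $\partial_y\Psi(v_0,y_0):Y_N\to Y_N^*$ is given by the restriction of
 $\delta^2F(\g)$ to $Y_N\times Y_N$. By Proposition~\ref{prop:coercive} and the
 Lax--Milgram lemma it is an isomorphism. According to
 Theorem~\ref{thm:ift}, the zeros of $\Psi$ near $(v_0,y_0)$ therefore form the
 graph of an analytic map~$\psi$. As $t\mapsto\g_t\in X$ is continuous,
 $(v_t,y_t)$ lies on this graph for small~$|t|$, that is,
 \begin{equation}\label{eq:graph}
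  \g_t=v_t+\psi(v_t).
 \end{equation}
 Now
 \[ v_t(u)=\sum_{|k|\le N}e^{2\pi ikt}\,\hat\g_k\,e^{2\pi iku} \]
 shows that $t\mapsto v_t$ is a trigonometric polynomial with values in $V_N$.
 By~\eqref{eq:graph}, the map $t\mapsto\g_t\in X$ is analytic near $t=0$.
 Evaluation at any $u\in\R/\Z$ is a bounded linear map on~$X$, so
 $t\mapsto\g_t(u)=\g(u+t)$ is analytic near $t=0$. Thus $\g$ is real analytic.
\end{proof}

\begin{remark}[Smoothness only]
 To obtain just $\g\in C^\infty$, one may read ``smooth'' for ``analytic''
 throughout and use the ordinary implicit function theorem.
\end{remark}

\begin{remark}[The range of parameters]
 The condition $p<5$ makes $\kappa_k$ finite, and $p>4$ gives~\eqref{eq:small}.
 The exponent $q=2$ is responsible for the quadratic structure
 of~\eqref{eq:form}. We make no claim for $p=4$ or $q\ne2$.
\end{remark}

\appendix
\section{Analytic maps}\label{sect:analytic}

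We collect the textbook facts used above, see~\cite[Ch.~4]{BT}
or~\cite[\S15]{De}. A map $\Phi$ from an open subset of a real Banach space to
another real Banach space is \emph{analytic} if near each point $x$ it has an
expansion $\Phi(x+h)=\sum_{j\ge0}\Phi_j(h,\dots,h)$ with bounded $j$-linear maps
$\Phi_j$ satisfying $\sum_j\norm{\Phi_j}r^j<\infty$ for some $r>0$. Bounded
multilinear maps are analytic. Analytic maps are smooth, and their sums,
compositions, and derivatives are again analytic.

\begin{theorem}[Implicit function theorem]\label{thm:ift}
 Let $V,Y,Z$ be real Banach spaces and let $\Psi$ be an analytic map from a
 neighborhood of $(v_0,y_0)\in V\times Y$ to $Z$. Assume that $\Psi(v_0,y_0)=0$
 and that $\partial_y\Psi(v_0,y_0):Y\to Z$ is an isomorphism. Then there are open
 neighborhoods $\mathcal V$ of $v_0$ and $\mathcal Y$ of $y_0$ and an analytic
 map $\psi:\mathcal V\to\mathcal Y$ such that, for
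 $(v,y)\in\mathcal V\times\mathcal Y$,
 \[ \Psi(v,y)=0\quad\Longleftrightarrow\quad y=\psi(v). \]
\end{theorem}

\end{document}
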